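\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\mar}{mar}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Optimal Accuracy and Sample Complexity\\ for Locating a Clustered Signal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A signal with spectrum in $[f_0-\Delta,f_0+\Delta]$, where $|f_0|\le F$, is
sampled on $[-1,1]$ under adversarial noise. Under the generic conditions of
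Chen and Price, we determine up to constant factors both the best accuracy for
$f_0$ and the number of samples needed to reach it. The answer depends only
polylogarithmically on the peak-to-average ratio of the signal, where the
previous bounds were at least linear. It holds for every fixed noise-to-signal
energy ratio below the threshold $1/2$.

For $k$-Fourier-sparse signals the best accuracy is $\Delta+\Theta(k^2)$. We
reach $1.01\Delta+O(k^2)$ with an optimal $O(k+\log\frac{F}{\Delta+k^2})$
samples. The best previous algorithm reached $O(\Delta+k^2)$ with
$O(k\log^2k\cdot\log\frac{F}{\Delta+k^2})$ samples. Along the way we show that
every $k$-Fourier-sparse $g$ satisfies
$|g(t)|^2\lesssim\frac{k}{\sqrt{1-t^2}}\int_{-1}^1|g|^2$, as polynomials of
degree $k$ do.
\end{abstract}

\section{Introduction}

Frequencies that lie very close together cannot be told apart from noisy samples
on a bounded interval \cite{Moi15}. Sparse Fourier algorithms that assume no
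frequency gap therefore look for \emph{clusters} of frequencies
\cite{CKPS16,SSWZ23}. Chen and Price \cite{CP19} isolated the problem of finding
a single cluster. We state it on $[-1,1]$, with $\|h\|^2=\int_{-1}^1|h|^2$ and
with $e^{ift}$ having frequency $f$. Other intervals follow by rescaling.

\begin{question}\label{q}
A signal $g\neq0$ has spectrum in $[f_0-\Delta,f_0+\Delta]$ for an unknown
$f_0\in[-F,F]$. We may adaptively query $y=g+\eta$ on $[-1,1]$, where $\eta$ is
any fixed function with $\|\eta\|^2\le\eps\|g\|^2$. What is the smallest
achievable error for $f_0$, and how many samples does it cost?
\end{question}

At $\eps=1/2$ the task is hopeless: for a positive multiple $f$ of $\pi$, the
function $\cos ft$ is a valid observation of both $e^{ift}$ and $e^{-ift}$.
\emph{Throughout, $\eps$ is any fixed number in $(0,1/2)$}, and $\delta\le1/8$
is the failure probability.

Some condition on $g$ is also needed, since a polynomial has spectrum $\{0\}$
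and can imitate anything on $[-1,1]$. We use the conditions of \cite{CP19}. For
$R\ge2$ and $S\ge0$, and with $\E|g|^2=\|g\|^2/2$, call a signal as in
Question~\ref{q} \emph{admissible} if
\begin{equation}\label{eq:adm}
|g(t)|^2\le R\cdot\E|g|^2\quad(|t|\le1),\qquad
|g(t)|^2\le R^b\,|t|^S\cdot\E|g|^2\quad(|t|>1).
\end{equation}
Here $b\ge2$ is any fixed exponent; $R^b$ is the factor $\mathrm{poly}(R)$ of
\cite{CP19}. For sufficiently small $\eps$, the main theorem of that paper gives
error $O(\Delta')$ from $O(R\log\frac{F}{\Delta'\delta})$ samples, where
$\Delta'=\Delta+O(R\log R+S\log S)$.

Our main result gives the optimal form of both bounds. Put $L=\log(eR)$. If
$\Delta+S\ge L$, define
\begin{equation}\label{eq:large}
\sigma=\Delta+S\log\big(e+\min\{R,S/L\}\big),\quad
\rho=\sigma+\min\big\{\sigma L,\sqrt{\sigma RL}\big\},\quad
K=\min\{R,\Delta+S\}.
\end{equation}
If $\Delta+S<L$, define
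\begin{equation}\label{eq:small}
K=1+S+\frac{L}{\log(e+L/\Delta)},\qquad \rho=K^2,
\end{equation}
where the fraction is $0$ when $\Delta=0$.

\begin{theorem}\label{thm:general}
Let $F\ge\rho$. For admissible signals:
\begin{enumerate}
\item An efficient algorithm takes $O(K\log\frac1\delta+\log\frac F\rho)$
samples and finds $f_0$ to within $O(\rho)$ with probability $1-\delta$.
\item Any algorithm that finds $f_0$ to within $r<F$ with probability $1-\delta$
has $r=\Omega(\rho)$ and takes $\Omega(K\log\frac1\delta+\log\frac Fr)$ samples.
\end{enumerate}
\end{theorem}

We always have $\rho=O(\Delta')$ and $K=O(R)$, and the two factors in the old
sample bound are now added instead of multiplied. The gain in $R$ can be
exponential. For $\Delta=S=\log R$ and constant $\delta$, the error drops from
$R\log R$ to $\log^2R$, and $O(\log R+\log F)$ samples suffice.

\paragraph{Application to Fourier-sparse signals.}
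A signal is \emph{$k$-Fourier-sparse} if $g(t)=\sum_{j=1}^kv_je^{if_jt}$ with
real $f_j$. When all $f_j$ lie in $[f_0-\Delta,f_0+\Delta]$, Chen and Price
obtained error $O(\Delta)+\wt O(k^3)$ and gave a lower bound of
$\wt\Omega(k^2)$. Zhang \cite{Zha26} recently reduced the error to
$O(\Delta+k^2)$ through a sharp extrapolation inequality. That algorithm takes
$O(k\log^2k\cdot\log\frac{F}{\Delta+k^2})$ samples for constant $\delta$. We
obtain the right sample complexity and the right coefficient of $\Delta$.

\begin{theorem}\label{thm:sparse}
Let $\Delta>0$ and $F\ge\Delta+k^2$. For $k$-Fourier-sparse signals:
\begin{enumerate}
\item For any $r\ge k^2$, with $\Lambda=\log(e+\Delta/r)$, an efficient
algorithm takes
\[
O\Big(k\log\frac1\delta+\log\frac{F}{\Delta+k^2}
+\Lambda^2\big(\Lambda+\log\frac1\delta\big)\Big)
\]
samples and finds $f_0$ to within $\Delta+O(r)$ with probability $1-\delta$.
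\item Any algorithm that finds $f_0$ to within $r<F$ with probability $1-\delta$
has $r\ge\Delta+\Omega(k^2)$ and takes
$\Omega(k\log\frac1\delta+\log\frac Fr)$ samples.
\end{enumerate}
\end{theorem}

Thus the optimal error is $\Delta+\Theta(k^2)$. For error $(1+c)\Delta+O(k^2)$
with any fixed $c>0$, we have $\Lambda=O(1)$ and the sample bounds match. For
error $\Delta+O(k^2)$ they match whenever $\Delta\le k^2\exp(k^{1/3})$. We do not
know whether the term involving $\Lambda$ can be removed beyond that range, and
we have not optimized the dependence on $\eps$.

A sample count linear in $k$ rests on the following inequality, which needs no
clustering.

\begin{theorem}\label{thm:arcsine}
For every $k$-Fourier-sparse $g$ and every $t\in[-1,1]$,
\[
|g(t)|^2\le O(1)\cdot\min\Big\{k^2,\frac{k}{\sqrt{1-t^2}}\Big\}\cdot\|g\|^2 .
\]
\end{theorem}

The bound $O(k^2)$ is known (see Erd\'elyi \cite{Erd17}, which sharpens work of
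Hal\'asz and K\'os), and so is the bound $O(k/(1-|t|))$ \cite{BE06,Erd17}. Their
minimum integrates to $\Theta(k\log k)$; it is the weight used in the recent work
of Cai, Chen, Shao and Wang \cite{CCSW26} on learning the whole signal. The
bound in Theorem~\ref{thm:arcsine} integrates to $O(k)$. It is sharp at every
$t$, because it is sharp for polynomials of degree $k-1$, which are limits of
$k$-Fourier-sparse signals.

Both algorithms come from one lemma. Divide $[-1,1]$ into \emph{cells} of equal
length $\ell$, and let $\Pi_\ell$ replace a function by its mean on each cell.
Throughout we write
\[
G(t)=e^{-if_0t}g(t),\qquad \mu=\tfrac12-\eps,\qquad \gamma=\mu/16 .
\]

\begin{lemma}\label{lem:main}
Suppose we are given $\ell$, $K\ge1$ and a positive probability density $p$ on
$[-1,1]$ such that
\[
|g(t)|^2\le Kp(t)\|g\|^2\ \text{ on }[-1,1],\qquad
\|G-\Pi_\ell G\|\le\gamma\|G\|.
\]
Then an efficient algorithm takes $O(K\log\frac1\delta+\log(2+F\ell))$ samples
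and finds $f_0$ to within $O(1/\ell)$ with probability $1-\delta$.
\end{lemma}

\paragraph{Organization.}
Section~\ref{sec:pre} lists the classical facts we use, and
Section~\ref{sec:over} sketches the arguments. Section~\ref{sec:alg} proves
Lemma~\ref{lem:main}. Sections~\ref{sec:band} and~\ref{sec:sparse} verify its
hypotheses for admissible and for sparse signals. Section~\ref{sec:lower} proves
the lower bounds. Two proofs are deferred to the appendices.

\section{Preliminaries}\label{sec:pre}

Constants in $O,\Omega,\lesssim,\asymp$ depend only on $\eps$ and $b$.
Logarithms are natural. We write $\|h\|_J^2=\int_J|h|^2$ and
$\wh h(\xi)=\int h(t)e^{-i\xi t}dt$. The spectrum of a signal is the support of
its distributional Fourier transform. The observation $y$ is extended by zero
outside $[-1,1]$. Algorithms use real arithmetic, and \emph{efficient} means
polynomial time in the number of samples and the logarithms of the parameters,
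given the ability to evaluate, integrate and sample from $p$. Our densities are
elementary functions. It suffices to bound failure probabilities by $O(\delta)$.

To \emph{clip} a complex number at level $A$ is to project it onto the disc
$|z|\le A$. This does not increase its distance to any point of the disc.

\paragraph{Entire functions \cite{Boa54}.}
Let $P_u(x)=\frac{u}{\pi(x^2+u^2)}$. A function $G$ of polynomial growth with
spectrum in $[-\Delta,\Delta]$ is entire of exponential type at most $\Delta$,
and conversely. It satisfies
\begin{equation}\label{eq:poisson}
\log|G(x+iu)|\le\Delta|u|+(P_{|u|}*\log|G|)(x),
\end{equation}
as well as Bernstein's inequality $\sup_\R|G'|\le\Delta\sup_\R|G|$.

\paragraph{Polynomials \cite{BE95,DL93}.}
A polynomial $Q$ of degree at most $n$, where $n\ge1$, satisfies
\begin{equation}\label{eq:poly}
|Q(t)|^2\lesssim\min\Big\{n^2,\frac{n}{\sqrt{1-t^2}}\Big\}\|Q\|^2,\qquad
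\|Q'\|\lesssim n^2\|Q\|,\qquad \|\sqrt{1-t^2}\,Q'\|\lesssim n\|Q\|
\end{equation}
on $[-1,1]$, and
\begin{equation}\label{eq:cheb}
|Q(t)|\le|2t|^n\sup_{[-1,1]}|Q|\qquad(|t|\ge1).
\end{equation}
By Jackson's theorem, a $\lambda$-Lipschitz function on a fixed interval is
uniformly within $O(\lambda/(n+1))$ of a polynomial of degree at most $n$, for
every $n\ge0$. The same holds for even $2\pi$-periodic functions and cosine
polynomials.

\paragraph{Harmonic analysis.}
We use the Hardy spaces $\mathcal H^2,\mathcal H^\infty$ of the upper half-plane
and the $L^2$ bound for the Hardy--Littlewood maximal function \cite{Gar07}. In
particular, the quotient of an $\mathcal H^\infty$ function by an outer function
lies in $\mathcal H^\infty$ if its boundary values are bounded (Smirnov).
Appendix~\ref{app:median} uses the Carleson--Hunt theorem \cite{Lac04}: the
operator
$\mathcal Cv(x)=\sup_{f<f'}|\frac1{2\pi}\int_f^{f'}\wh v(\xi)e^{i\xi x}d\xi|$
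is bounded on $L^2(\R)$.

\section{Proof Overview}\label{sec:over}

\paragraph{The algorithm.}
The algorithms of \cite{CP19,Zha26} multiply $y$ by a band-limited filter. We
cut $y$ into cells instead. On a typical cell $g$ is nearly a pure tone, and
$\eps<1/2$ forces a strict majority of the spectral energy of the pieces to lie
near $f_0$. Finding cells with substantial energy is the expensive step. We use
importance sampling for it, as in \cite{CP19}, but we do it only once. Each cell
is stored with a clipping level, after which any guess for $f_0$ can be tested
with $O(1)$ new samples.

\paragraph{Admissible signals.}
We need an envelope for $|g|^2$ and an $L^2$ bound on $G'$. In the interior both
follow from \eqref{eq:poisson}, where $R$ enters only through its logarithm.
Within distance $L/\sigma$ of an endpoint, $G$ is essentially a polynomial of
degree $O(L)$. The two derivative bounds in \eqref{eq:poly} then produce the two
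terms of the minimum in \eqref{eq:large}. The lower bound reverses this picture
by composing polynomials with a steep change of variable.

\paragraph{Fourier-sparse signals.}
As in \cite{CKPS16,Erd17,CP19}, we express a value of $g$ through nearby values
by building a function that vanishes at every $f_j$. We start from the squared
distance $E(\xi)$ between $e^{i\xi t}$ and the span of the $e^{if_jt}$ in
$L^2[0,1]$. It satisfies $\int(1-E)=2\pi k$ however the frequencies are arranged.
Factoring $E=|H|^2$ with $H$ outer gives a formula that looks only a short
distance to one side, as required near an endpoint.

\section{Frequency Estimation}\label{sec:alg}

We prove Lemma~\ref{lem:main}. The algorithm is invariant under scaling, so
assume $\|g\|=1$; then $\|y\|^2\le3$. Put $r_0=2/(\gamma^2\ell)$.

\begin{lemma}\label{lem:test}
There is an integer $\kappa=O(1)$ with the following property. After a
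preprocessing step that takes $O(K\log\frac1\delta)$ samples and succeeds with
probability $1-O(\delta)$, we can test any pair $(f,r)$ with $r\ge r_0$ using
$O(1)$ new samples. The test accepts if $|f-f_0|\le r$ and rejects if
$|f-f_0|>\kappa r$, except with an arbitrarily small constant probability.
\end{lemma}

We first deduce Lemma~\ref{lem:main}, by a backtracking search in the manner of
\cite{FRPU94}. Let $r_j=\max\{r_0,2^{1-j}F\}$ for $j\ge1$, and let
$h=O(\log(2+F\ell))$ be the number of $j$ with $r_j>r_0$.

\begin{algorithm}[ht]
\caption{Search for $f_0$}
\begin{algorithmic}[1]
\State Run the preprocessing. Start a stack with the single entry $0$, at depth $1$.
\For{$n=C(h+\log\frac1\delta)$ steps}
\State Let $f$ be the top entry and $j$ its depth.
\State Test $(f+ar_{j+1},\,r_{j+1})$ for all integers $|a|\le2\kappa$.
\State If some candidate is accepted, push one. Otherwise pop, unless $j=1$.
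\EndFor
\State Output the median of the stack.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Call an entry $f$ at depth $j$ \emph{near} if $|f-f_0|\le\kappa r_j$, and
\emph{far} otherwise. The first entry is near. Let $\Phi$ be the number of near
entries minus the number of far entries. Each step changes $\Phi$ by at most $1$.

Given the past, with probability $0.9$ no test in a step errs. In that case only
a near entry can be pushed. Moreover, if the top entry is near, then some
candidate is within $r_{j+1}$ of $f_0$, so a push occurs. Hence such a step
increases $\Phi$. By Azuma's inequality, $\Phi\ge n/2>2h$ at the end with
probability $1-\delta$. All but $h$ of the near entries are within $\kappa r_0$
of $f_0$, so a strict majority of the stack is.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:test}}

\begin{claim}\label{clm:norm}
With $O(K\log\frac1\delta)$ samples we can compute a number $N$ that lies in
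$[1,720]$ with probability $1-\delta$.
\end{claim}
\begin{proof}
For $t\sim p$, the variable $|y(t)|^2/p(t)$ has mean at most $3$. It dominates
$\min\{|y(t)|,|g(t)|\}^2/p(t)$, which lies in $[0,K]$ and has mean at least
$(1-\sqrt\eps)^2\ge1/12$. By the inequalities of Markov and Chebyshev, an average
of $O(K)$ copies lies in $[1/24,30]$ with probability $0.8$. Take $24$ times the
median of $O(\log\frac1\delta)$ such averages.
\end{proof}

For an interval $I$ of frequencies, the \emph{margin} of a measure $\nu$ is
$\nu(I)-\nu(\R\setminus I)$. For a function $v$ supported on $[-1,1]$, let
$\mar(v)$ be the margin of $\frac1{2\pi}|\wh v|^2d\xi$.

\begin{claim}\label{clm:margin}
If $v,v_0$ are supported on $[-1,1]$ and
$\frac1{2\pi}\int_{\R\setminus I}|\wh{v_0}|^2\le\gamma^2\|v_0\|^2$, then
\[
\mar(v)\ge\tfrac12\|v_0\|^2-\|v-v_0\|^2-2\gamma\|v\|\|v_0\|.
\]
\end{claim}
\begin{proof}
Let $x=(\frac1{2\pi}\int_I|\wh v|^2)^{1/2}$. By Parseval,
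$|\langle v,v_0\rangle|\le x\|v_0\|+\gamma\|v\|\|v_0\|$. Now use
$\mar(v)+\|v-v_0\|^2=2x^2-2\re\langle v,v_0\rangle+\|v_0\|^2$ and
$2x^2-2x\|v_0\|\ge-\frac12\|v_0\|^2$.
\end{proof}

Take $I=[f_0-r_0,f_0+r_0]$, and fix an integer $d=O(1)$ with $0.9^d\le\gamma$. A
\emph{probe} chooses a cell $J$ with probability $p_J=\int_Jp$, queries $d$
independent uniform points $t_1,\dots,t_d\in J$, and sets
\[
A=\min\Big\{10\max_j|y(t_j)|,\ \sqrt{KNp_J/\ell}\Big\},\qquad w=\ell A^2/p_J .
\]
Let $y_{J,A}$ be $y\mathbf 1_J$ clipped at level $A$, and put
$X=\mar(y_{J,A})/p_J$.

\begin{claim}\label{clm:probe}
If $N\in[1,720]$, then $|X|\le w\lesssim K$, $\E w\lesssim1$ and $\E X\ge\mu/2$.
\end{claim}
\begin{proof}
The first assertion is immediate, and $\E w\le100d\|y\|^2$. Let
$g_*=e^{if_0t}\Pi_\ell G$. Then $1-\gamma^2\le\|g_*\|^2\le1$ and
$\|y-g_*\|\le\sqrt\eps+\gamma$. Define
\[
m_J=\tfrac12\|g_*\|_J^2-\|y-g_*\|_J^2-2\gamma\|y\|_J\|g_*\|_J .
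\]
By Cauchy--Schwarz, $\sum_Jm_J\ge\mu-3\gamma-2\sqrt3\gamma$.

Fix $J$. On $J$, the signal $g_*$ is a pure tone of some amplitude $a$, and
$\ell a^2=\|g_*\|_J^2\le\|g\|_J^2\le Kp_J$. Since
$|\wh{g_*\mathbf 1_J}(\xi)|\le2a/|\xi-f_0|$, Claim~\ref{clm:margin} applies to
$v_0=g_*\mathbf 1_J$. If $A\ge a$, clipping does not move $y$ away from $g_*$, so
$\mar(y_{J,A})\ge m_J$.

If $A<a$, then all the $t_j$ lie in $Z=\{t\in J:|y(t)|<a/10\}$. There are two
cases.
\begin{itemize}
\item If $|Z|>0.9\ell$, then $\|y-g_*\|_J^2\ge0.72\ell a^2$ and
$\|y_{J,A}\|^2\le0.11\ell a^2$. So again
$\mar(y_{J,A})\ge-0.11\ell a^2\ge m_J$.
\item If $|Z|\le0.9\ell$, then the event $A<a$ has probability at most $\gamma$.
On this event $\mar(y_{J,A})\ge-\ell a^2\ge m_J-\frac32\ell a^2$.
\end{itemize}
Summing over cells, $\E X\ge\sum_Jm_J-\frac32\gamma\ge\mu-8\gamma=\mu/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:test}]
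The preprocessing computes $N$ and draws $m=O(K\log\frac1\delta)$ probes
$(J_j,A_j)$. The variables $X_j$ and $w_j$ have size and variance $O(K)$. By
Bernstein's tail bound, with probability $1-O(\delta)$ we have
$\sum X_j\ge\mu m/4$ and $\sum w_j\lesssim m$. Then the measure
\[
d\nu=\frac1{\sum_jw_j}\sum_j\frac{|\wh{y_{J_j,A_j}}(\xi)|^2}{2\pi p_{J_j}}\,d\xi
\]
has mass at most $1$ and margin at least a constant $c>0$.

To test $(f,r)$, put $D=4r/\sqrt c$. Choose a stored probe with probability
proportional to $w_j$, and let $v=y_{J_j,A_j}/A_j$. Choose $t$ uniformly in $J_j$
and $\beta$ Gaussian with mean $0$ and variance $D^{-2}$. Two queries give
\[
Y=2\re\big(v(t+\beta)\overline{v(t)}e^{-if\beta}\big)-|v(t)|^2\in[-3,3].
\]
By Parseval, $\E Y=\int(2\psi-1)\,d\nu$, where $\psi(\xi)=e^{-(\xi-f)^2/(2D^2)}$.
If $|f-f_0|\le r$, then $\psi\ge1-c/4$ on $I$, so $\E Y\ge c/2$. If
$|f-f_0|>\kappa r$ for a large constant $\kappa$, then $\psi\le c/4$ on $I$, so
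$\E Y\le-c/2$. We accept if the mean of $O(1)$ independent copies of $Y$ is
positive.
\end{proof}

\section{Bounds on Admissible Signals}\label{sec:band}

The upper bound in Theorem~\ref{thm:general} follows from the next lemma. In
this section $g$ is admissible and $\|G\|=1$.

\begin{lemma}\label{lem:band}
On $[-1,1]$, $|G|^2$ is bounded by an explicit positive function of integral
$O(K)$ that does not depend on $g$. Also
$\|G'\|_{[-1+s_0,1-s_0]}\lesssim\rho$ for $s_0=\gamma^2/(16R)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:general}, part 1]
Let $\wt G$ be the continuous function that equals $G$ on $[-1+s_0,1-s_0]$ and is
constant on the two remaining intervals. By \eqref{eq:adm},
$\|G-\wt G\|^2\le4Rs_0=\gamma^2/4$. The Poincar\'e inequality on each cell gives
\[
\|G-\Pi_\ell G\|\le\|G-\wt G\|+\ell\|\wt G'\|\le\gamma
\]
for a suitable $\ell\asymp1/\rho$. Apply Lemma~\ref{lem:main} with $p$
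proportional to the envelope.
\end{proof}

We begin the proof of Lemma~\ref{lem:band} away from the endpoints.

\begin{claim}\label{clm:interior}
For $0<s\le1$ let $\lambda(s)=\Delta+L/s+(S+1)\log(e/s)$. Then
$|G(t)|^2\lesssim\lambda(1-|t|)$ for $|t|<1$, and
$\|G'\|_{[-1+s,1-s]}\lesssim\lambda(s)$.
\end{claim}
\begin{proof}
Let $q(x)=(bL+(S+1)\log|x|)\mathbf 1_{|x|>1}$ and $v=|G|e^{-q}$. By
\eqref{eq:adm}, $\|v\|_\R^2\le3$. Fix $t$, and put $s=1-|t|$ and
$r=1/(2\lambda(s))\le s/2$. For $z=x+iu$ with $|z-t|\le r$,
\[
\Delta|u|+(P_{|u|}*q)(x)\le\Delta r+\frac{4r}{\pi}\int_{|x'|>1}
\frac{q(x')}{(x'-t)^2}\,dx'\lesssim r\lambda(s)\lesssim1 .
\]
So \eqref{eq:poisson} and Jensen's inequality give
$|G(z)|\lesssim(P_{|u|}*v)(x)$. We have $\mathbf 1_{[-r,r]}\le2\pi rP_r$ and
$P_r*P_{|u|}=P_{r+|u|}\le2P_r$. Cauchy's estimates therefore yield
\[
|G(t)|+r|G'(t)|\lesssim\frac1{r^2}\iint_{|z-t|\le r}|G|\lesssim(P_r*v)(t).
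\]
The right side is $O(r^{-1/2})$ by Cauchy--Schwarz, which proves the first bound.
It is also at most the maximal function of $v$ at $t$. This proves the second
bound, since $\lambda$ is decreasing.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:band}]
From \eqref{eq:adm}, \eqref{eq:poisson} and
$\log_+|x+x'|\le\log_+|x|+\log(1+|x'|)$ we get
\begin{equation}\label{eq:growth}
\log|G(x+iu)|\lesssim L+\Delta|u|+S\log_+|x|
+S\min\big\{|u|\log(e+1/|u|),\ \log(e+|u|)\big\}.
\end{equation}

\emph{Case 1: $S>RL$.} Here $K=R$ and $\sigma\asymp\Delta+SL$. Use the constant
envelope from \eqref{eq:adm}. Claim~\ref{clm:interior} bounds the derivative,
because $\lambda(s_0)\lesssim\sigma$.

\emph{Case 2: $S\le RL$ and $\Delta+S\ge L$.} Put $a=L/\sigma\le1$. For $S>0$,
\[
S\log(e/a)=S\log(e\sigma/S)+S\log(S/L)\le2\sigma .
\]
Hence $\lambda(a)\lesssim\sigma$, and \eqref{eq:growth} gives $\log|G|\lesssim L$
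on the disc $|z-1|\le8a$. A Taylor polynomial $Q$ of degree $O(L)$ therefore has
$|G-Q|\le1$ on $|z-1|\le4a$. On $J=[1-2a,1]$ we get $\|Q\|_J\le3$ and
$|G'-Q'|\le1/a$. Rescaling \eqref{eq:poly} to $J$ shows that for $0<s\le a$,
\[
|G(1-s)|^2\lesssim\frac{L}{\sqrt{as}},\qquad
\|G'\|_{[1-a,1-s]}\lesssim\frac1a+\min\Big\{\frac{L^2}{a},\frac{L}{\sqrt{as}}\Big\}
\le\sigma+\min\Big\{\sigma L,\sqrt{\frac{\sigma L}{s}}\Big\}.
\]
The same holds at $-1$. Together with Claim~\ref{clm:interior} on $[-1+a,1-a]$,
this proves the derivative bound. It also gives an envelope of integral
$O(\Delta+S+L\log(e/a))$. This is $O(\Delta+S)$, because
$1/a\lesssim((\Delta+S)/L)^2$. If $R<\Delta+S$, use the constant envelope instead.

\emph{Case 3: $\Delta+S<L$.} If $\Delta=0$, then $G$ is a polynomial of degree at
most $S/2$. Otherwise let $r=e+L/\Delta$. On $|z|\le2r$, \eqref{eq:growth} gives
$\log|G|\lesssim L+S\log r\le K\log r$. In either event $G$ is within $1$ of a
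polynomial of degree $O(K)$ on $|z|\le2$. By \eqref{eq:poly},
$|G(t)|^2\lesssim K/\sqrt{1-t^2}$ and $\|G'\|\lesssim K^2$.
\end{proof}

\section{Bounds on Fourier-sparse Signals}\label{sec:sparse}

Let $V$ be the span of $e^{if_1t},\dots,e^{if_kt}$, where the $f_j$ are distinct
and real. The main step toward Theorem~\ref{thm:arcsine} is the following.

\begin{lemma}\label{lem:outer}
There is $h\in L^2[0,1]$ such that $H(\xi)=1-\int_0^1h(t)e^{i\xi t}dt$ satisfies:
\begin{enumerate}
\item $H(f_j)=0$ for all $j$, $|H|\le1$ on $\R$, and $\int_\R(1-|H|^2)=2\pi k$.
\item $\|h\|_{[s,1]}^2\lesssim\min\{k^2,k/\sqrt s\}$ for $0<s\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:arcsine}]
By symmetry and continuity we may take the point to be $t_0=-1+s$ with $0<s\le1$.
Put $H_s(\xi)=1-\int_0^sh(t)e^{i\xi t}dt$. Expanding the product shows that
\[
1-H(\xi)\overline{H_s(\xi)}=\int_{-s}^1w(t)e^{i\xi t}dt
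\]
for some $w\in L^2[-s,1]$. The left side equals $1$ at every $f_j$, so
$g(t_0)=\int_{-s}^1w(t)g(t_0+t)\,dt$ for $g\in V$. Only values of $g$ on $[-1,1]$
occur here. The left side also equals $(1-|H|^2)+H\,\overline{(H-H_s)}$, so
Parseval gives $\|w\|_{[-s,1]}\le\sqrt k+\|h\|_{[s,1]}$. Now apply
Cauchy--Schwarz.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:outer}]
Let $\phi_1,\dots,\phi_k$ be an orthonormal basis of $V$ in $L^2[0,1]$. The
squared distance from $e^{i\xi t}$ to $V$ is
\[
E(\xi)=1-\sum_j\Big|\int_0^1e^{i\xi t}\overline{\phi_j(t)}\,dt\Big|^2 .
\]
Thus $0\le E\le1$, $E(f_j)=0$, and $E$ has spectrum in $[-1,1]$. Parseval gives
$\int(1-E)=2\pi k$, and integration by parts shows that $1-E$ decays like
$\xi^{-2}$ or faster. So $E$ has finitely many real zeros, and $U=-\log E$ lies in
$L^1\cap L^2$.

\emph{Step 1: factorization.} For $\im z>0$ define the outer function
\[
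H(z)=\exp\Big(-\frac1{2\pi i}\int_\R\frac{U(\xi)}{\xi-z}\,d\xi\Big),\qquad
|H(x+iu)|^2=e^{-(P_u*U)(x)}\le1 .
\]
The exponent lies in $\mathcal H^2$ and has nonpositive real part, so its modulus
bounds $|1-H|$. Hence $1-H\in\mathcal H^2$, and
$H(z)=1-\int_0^\infty h(t)e^{izt}dt$ with $h\in L^2$.

The function $e^{iz}E(z)$ lies in $\mathcal H^\infty$, and its quotient by $H$ has
the bounded boundary values $e^{i\xi}\overline{H(\xi)}$. So the quotient lies in
$\mathcal H^\infty$. Then $e^{i\xi}(1-\overline{H(\xi)})$ belongs to
$\mathcal H^\infty\cap L^2\subset\mathcal H^2$, which forces $h=0$ on
$(1,\infty)$. In particular $H$ is continuous and $|H|^2=E$ on $\R$. This proves
part 1.

\emph{Step 2: the tail of $h$.} For $u\ge0$ put
$D(u)=\int(1-|H(x+iu)|^2)\,dx$. We have
\[
2\re(1-H)=|1-H|^2+(1-|H|^2).
\]
The left side is bounded and harmonic, and is integrable on $\R$. It is the
Poisson integral of its boundary values, so it has the same integral on every
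horizontal line. By Parseval,
\[
2\pi\int_0^1|h(t)|^2(1-e^{-2ut})\,dt=D(u)-D(0)\le\int_\R\min\{1,P_u*U\}.
\]
Taking $u=1/s$, it remains to show that
\begin{equation}\label{eq:goal}
\int_\R\min\{1,P_u*U\}\lesssim\min\{k^2,k\sqrt u\}\qquad(u\ge1).
\end{equation}

\emph{Step 3: the set where $E$ is small.} Call an interval $[n,n+1]$,
$n\in\mathbb Z$, \emph{bad} if $E<1/2$ somewhere on it. Bernstein's inequality
bounds every derivative of $E$ by $1$ on $\R$. So each bad interval contributes
at least $1/8$ to $\int(1-E)$, and there are $O(k)$ of them. Off their union
$U\le2(1-E)$, so that part of $U$ contributes $O(k)$ to \eqref{eq:goal}.

Let $J$ be a connected component of the union, and let $x_0$ be an endpoint of
$J$. Then $E(x_0)\ge1/2$, and Taylor's formula gives
$|E(x_0+i/4)|\ge\frac12-(e^{1/4}-1)>\frac15$. By \eqref{eq:poisson},
$(P_{1/4}*U)(x_0)\le2$. Since $U\ge0$ and $|J|\ge1$, it follows that
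$\int_JU\lesssim|J|^2$. Therefore $\int\min\{1,P_u*(U\mathbf 1_J)\}$ is
$O(|J|^2)$, and it is also at most
\[
|J|+2\int_0^\infty\min\Big\{1,\frac{O(|J|^2u)}{x^2}\Big\}\,dx\lesssim|J|\sqrt u .
\]
Summing over the components, whose total length is $O(k)$, proves
\eqref{eq:goal}.
\end{proof}

Next we bound the derivative. The triangular form used below follows the
treatment of M\"untz polynomials in \cite{BEZ94}.

\begin{corollary}\label{cor:markov}
There is an absolute constant $C$ such that, if $g\in V$ and
$|f_j-f_0|\le\Delta$ for all $j$, then $\|G'\|\le(\Delta+Ck^2)\|G\|$ and
\[
\int_{|\xi-f_0|>\Delta+r}|\wh{g\mathbf 1_{[-1,1]}}(\xi)|^2d\xi
\lesssim\frac{k^2}{r}\|g\|^2\qquad(r\ge2Ck^2).
\]
\end{corollary}
\begin{proof}
Assume $f_0=0$. Apply Gram--Schmidt to the $e^{if_jt}$, now in $L^2[-1,1]$, to get
$\phi_1,\dots,\phi_k$. In this basis, differentiation has the matrix
$\mathrm{diag}(if_j)+M$ with $M$ strictly upper triangular. For $m<n$ we have
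$\phi_m'\perp\phi_n$, so
\[
M_{mn}=\langle\phi_n',\phi_m\rangle
=\phi_n(1)\overline{\phi_m(1)}-\phi_n(-1)\overline{\phi_m(-1)} .
\]
By Theorem~\ref{thm:arcsine},
$\sum_n|\phi_n(\pm1)|^2=\sup_{v\in V}|v(\pm1)|^2/\|v\|^2\lesssim k^2$. Hence $M$
has Frobenius norm at most $Ck^2$, which gives the first bound.

If $|\xi|\ge\Delta+2Ck^2$, a Neumann series gives $v\in V$ with $v'-i\xi v=g$ and
$\|v\|\le2\|g\|/(|\xi|-\Delta)$. Then
\[
\Big|\int_{-1}^1g(t)e^{-i\xi t}dt\Big|\le|v(1)|+|v(-1)|
\lesssim\frac{k\|g\|}{|\xi|-\Delta}.
\]
Square and integrate.
\end{proof}

By Theorem~\ref{thm:arcsine}, Corollary~\ref{cor:markov} and the Poincar\'e
inequality, Lemma~\ref{lem:main} applies with
\[
p(t)=\frac1{\pi\sqrt{1-t^2}},\qquad K=O(k),\qquad \ell\asymp\frac1{\Delta+k^2}.
\]
This gives error $O(\Delta+k^2)$ from
$O(k\log\frac1\delta+\log\frac F{\Delta+k^2})$ samples. Part 1 of
Theorem~\ref{thm:sparse} now follows from the next lemma, which is proved in
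Appendix~\ref{app:median}.

\begin{lemma}\label{lem:median}
In the setting of Theorem~\ref{thm:sparse}, an estimate of $f_0$ with error
$O(\Delta+k^2)$ can be improved to one with error $\Delta+O(r)$, with probability
$1-O(\delta)$, using $O(k\log\frac1\delta+\Lambda^2(\Lambda+\log\frac1\delta))$
samples.
\end{lemma}

\section{Lower Bounds}\label{sec:lower}

We prove part 2 of Theorems~\ref{thm:general} and~\ref{thm:sparse}. All signals
constructed here have center $0$ until they are multiplied by a tone. Call $B$ a
\emph{bump of width $w\le1$ at $t_0\in[-1,1]$} if, with absolute constants,
\[
|B(t)|\lesssim\min\{1,w/|t-t_0|\}\ \text{ on }[-1,1],\qquad\|B\|^2\gtrsim w .
\]
Fix $M\ge1$, depending only on $\eps$, such that the bumps below have at most a
fraction $\eps/18$ of their energy on $[-1,1]$ outside the \emph{window}
$|t-t_0|\le Mw$.

We use two families of polynomials. The Fej\'er polynomial
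$\Phi_j(\cos\theta)=\big(\frac{\sin(j\theta/2)}{j\sin(\theta/2)}\big)^2$ has degree
$j-1$. On $[-1,1]$ it satisfies $0\le\Phi_j(x)\le\min\{1,\frac2{j^2(1-x)}\}$, and
it is at least $1/2$ when $j^2(1-x)$ is small. So it is a bump of width $j^{-2}$ at
$1$. For odd $j$, the Chebyshev polynomial $T_j$ gives
\begin{equation}\label{eq:bump}
\frac{T_j((t-t_0)/4)}{j(t-t_0)},
\end{equation}
a bump of degree $j-1$ and width $1/j$ at $t_0$. By \eqref{eq:cheb} and
$|T_j(x)|\le j|x|$ on $[-1,1]$, it is bounded by $\max\{1,|t|\}^{j-1}$ on $\R$.

For $0\le\alpha\le1$ let $x_\alpha(t)=\sin(\alpha t)/\sin\alpha$, with
$x_0(t)=t$, and let $\mathcal P_{n,\alpha}=\{Q\circ x_\alpha:\deg Q\le n\}$. Its
members have spectrum in $[-n\alpha,n\alpha]$, and are $(2n+1)$-Fourier-sparse if
$\alpha>0$. The maps $x_\alpha$ are uniformly bi-Lipschitz on $[-1,1]$. Hence
$\mathcal P_{n,\alpha}$ contains a bump of width $(n+1)^{-2}$ at $1$, and bumps of
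width $(n+1)^{-1}$ at every point.

\begin{claim}\label{clm:family}
If $\Delta+S<L$, there are $\alpha$ and $n$ with $n+1\asymp K$ such that every
nonzero member of $\mathcal P_{n,\alpha}$ is admissible.
\end{claim}
\begin{proof}
Take $n=\lfloor cK\rfloor$ for a small constant $c$. We may assume $n\ge1$, since
constants are admissible. Note that $K\le3L$. By \eqref{eq:poly} and
\eqref{eq:cheb}, each $G\in\mathcal P_{n,\alpha}$ satisfies
\[
|G(t)|^2\lesssim n^2\big(2\max\{1,|x_\alpha(t)|\}\big)^{2n}\,\E|G|^2 .
\]
If $S\ge K/3$, take $\alpha=0$. Otherwise $K\le3L/\log(e+L/\Delta)$, and we take
$\alpha=\min\{1,\Delta/n\}$, so that $|x_\alpha|\le2(1+L/\Delta)$. In both cases
$|G(t)|^2\le e^{O(cL)}\max\{1,|t|\}^S\,\E|G|^2$, which implies \eqref{eq:adm}.
\end{proof}

\subsection{Sample complexity}

Suppose that an algorithm makes $q$ queries and has error at most $r<F$.

\paragraph{The term $K\log\frac1\delta$.}
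Put $K=k$ in the sparse case. Each class contains bumps of width $w\asymp1/K$ at
every point. For sparse signals use $\mathcal P_{n,\alpha}$ with
$n=\lfloor(k-1)/2\rfloor$ and small $\alpha>0$. When $\Delta+S<L$ use
Claim~\ref{clm:family}. When $\Delta+S\ge L$, take an odd $j$ near $cK$ for a small
constant $c$, and use \eqref{eq:bump} if $S\ge\Delta$ and
$\frac{\sin j(t-t_0)}{j(t-t_0)}$ otherwise; for bounded $K$, use the constant $1$.

Choose $N\gtrsim K$ such bumps with disjoint windows, and pick one of them, $B$,
at random. Pick $f_0=\pm F$ at random. Cut the window (within $[-1,1]$) into very
many equal pieces, and erase a uniformly random fraction $\theta$ of them. Let
$y=e^{if_0t}B$ on the remaining pieces and $y=0$ elsewhere. For a small constant
$\theta$, this is always a valid observation.

Fix the coins of the algorithm and run it on the zero function. At least half of
the windows receive at most $2q/N$ queries. For such a window, all these queries
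are erased with probability at least $(\theta/2)^{2q/N}$. The algorithm then sees
only zeros, and errs for one of the two signs. So
$\delta\ge\frac14(\theta/2)^{2q/N}$, and $q\gtrsim K\log\frac1\delta$.

\paragraph{The term $\log\frac Fr$.}
Take $\Omega(F/r)$ pure tones whose frequencies are $3r$-separated. Cut $[-1,1]$
into pieces on which each tone varies by at most $\theta=\sqrt\eps/2$. On each
piece let $y$ be constant, equal to the value of the tone at the midpoint plus an
independent uniform point of the disc of radius $\theta$. The answer on a new
piece has density at most $(2/\theta)^2$ times the uniform density on the disc of
radius $2$. The success events for different tones are disjoint, so the success
probabilities sum to at most $(2/\theta)^{2q}$. Thus $q+1\gtrsim\log(F/r)$, and
$q\ge1$ by the previous bound.

\subsection{Accuracy}

Suppose that $G_0,G_1$ belong to the class and
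\begin{equation}\label{eq:two}
\|G_0-e^{i\omega t}G_1\|^2\le\eps\|G_1\|^2,\qquad 0\le\omega\le F .
\end{equation}
Then $y=G_0$ is a valid observation both for center $0$ and for center $\omega$,
so the error is at least $\omega/2$. Each construction below also works for all
smaller $\omega$, so the restriction $\omega\le F$ is harmless.

If $B$ is a bump of width $w$ at $1$, then
\[
\|B-e^{i\omega(t-1)}B\|^2\lesssim w^2\int_0^\infty\min\{\omega^2,s^{-2}\}\,ds
\lesssim w\omega\|B\|^2 .
\]
So \eqref{eq:two} holds with $\omega\asymp1/w$. With Claim~\ref{clm:family}, this
gives error $\Omega(K^2)$ when $\Delta+S<L$. For sparse signals take
$B\in\mathcal P_{n,\alpha}$ with $n=\lfloor(k-1)/2\rfloor$, so that
$\omega\asymp k^2$. The two signals may then be assigned the centers
$-\Delta+n\alpha$ and $\omega+\Delta-n\alpha$. Letting $\alpha\to0$ gives error
$\Delta+\Omega(k^2)$. This completes the proof of Theorem~\ref{thm:sparse}.

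It remains to treat admissible signals with $\Delta+S\ge L$. The error is at least
$\Delta$, since the constant $1$ may have center $\pm\Delta$. It is also
$\Omega(S)$. Indeed, take $G_1=1$, and let $G_0$ be a polynomial of degree
$\lfloor S/2\rfloor$ within $\sqrt\eps/10$ of $e^{i\omega t}$ on $[-2,2]$.
Jackson's theorem allows $\omega\asymp S$, and $G_0$ is admissible by
\eqref{eq:cheb}. The remaining terms of $\rho$ need the following change of
variable, constructed in Appendix~\ref{app:X}.

\begin{lemma}\label{lem:X}
Let $\tau\ge0$, let $n\ge0$ be an integer, and suppose that
$\lambda=\tau+n\sum_{j\le n}1/j\ge1$. There is a nonnegative function $X$ with
spectrum in $[-2\tau,2\tau]$ such that, with absolute constants:
\begin{enumerate}
\item $X(1)=1$, and $X'\asymp\lambda$ on $[1-1/\lambda,1]$.
\item $X(1-s)\le\min\{X(1-1/\lambda),\,C_0/(\lambda s)\}$ for $1/\lambda\le s\le2$.
\item $X(t)\le C_0\max\{1,|t|\}^{66n}$ on $\R$.
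\end{enumerate}
\end{lemma}

Let $j\ge\sqrt M$. Since $1-X(1-s)\asymp\min\{1,\lambda s\}$ for $0\le s\le2$, the
function $G_1=X\cdot\Phi_j(X)$ is a bump of width $w=1/(\lambda j^2)$ at $1$. Its
window lies in $[1-1/\lambda,1]$. Suppose that a polynomial $Q$ satisfies
\begin{equation}\label{eq:Q}
|Q|\le2\ \text{ on }[-1,1],\qquad
|Q(X(t))-e^{i\omega t}|^2\le\eps/2\ \text{ on the window}.
\end{equation}
Then $G_0=G_1\cdot Q(X)$ satisfies \eqref{eq:two}, since
$\eps/2+9\cdot\eps/18=\eps$. It follows that $G_0$ is also a bump of width $w$. We
use this in two ways.

\paragraph{The bound $\min\{\sigma L,\sqrt{\sigma RL}\}$.}
Let $c$ be a small constant, and suppose that $\sigma\le c'RL$ for a much smaller
constant $c'$. Put
\[
\tau=2\Delta/L,\qquad n=\lfloor2S/L\rfloor,\qquad m=\lfloor cL\rfloor,\qquad
j=\min\{m,\lfloor c\sqrt{R/\lambda}\rfloor\}.
\]
Then $1\le\lambda\asymp\sigma/L$. Both $R$ and $R/\lambda$ are $\Omega(1/c')$, so
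$j\ge\sqrt M$. On the window, $\theta=\arccos X(t)$ satisfies
$|dt/d\theta|=\sin\theta/X'(t)\lesssim1/(j\lambda)$. View $e^{i\omega t}$ as a
function of $\theta$, and extend it by a constant to $[0,\pi]$, then evenly and
periodically. Its Lipschitz constant is $O(\omega/(j\lambda))$. Jackson's theorem
gives $Q$ of degree $m$ satisfying \eqref{eq:Q} with
\[
\omega\asymp mj\lambda\asymp\min\{\sigma L,\sqrt{\sigma RL}\}\asymp\rho .
\]

We check admissibility. Both signals are polynomials in $X$, of degree at most
$2m$ and bounded by $2$ on $[-1,1]$. So their spectra lie in
$[-4m\tau,4m\tau]\subset[-\Delta,\Delta]$. For $|t|>1$, \eqref{eq:cheb} bounds
their squared moduli by $4(2C_0)^{4m}|t|^{264nm}\le4eR|t|^S$. Their mean squares
are $\Omega(w)$, and $w\ge1/(c^2R)$. Hence \eqref{eq:adm} holds for small $c$.

\paragraph{The bound $\sigma$.}
If $\sigma>c'RL$, then $\rho\lesssim\sigma$. We already have the lower bound
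$\Omega(\Delta+S)$, so it suffices to prove the bound $\Omega(S\log\min\{R,S\})$
when $\min\{R,S\}$ is large. Put
\[
\tau=0,\qquad n=\lfloor\min\{R,S\}^{1/2}\rfloor,\qquad
j=\lceil\sqrt M\rceil,\qquad m=\lfloor S/(300n)\rfloor\ge j .
\]
On the window, view $e^{i\omega t}$ as a function of $X$, and extend it by
constants to $[-2C_0,2C_0]$. Its Lipschitz constant is $O(\omega/\lambda)$.
Jackson's theorem gives $Q$ of degree $m$, bounded by $2$ on $[-2C_0,2C_0]$, that
satisfies \eqref{eq:Q} with $\omega\asymp m\lambda\asymp S\log\min\{R,S\}$.

By \eqref{eq:cheb}, $|Q(X(t))|\le2\max\{1,|t|\}^{66nm}$. So $G_0$ and $G_1$ are
polynomials whose squared moduli are $O(\max\{1,|t|\}^S)$. Their mean squares are
$\Omega(1/\lambda)$, and $\lambda\lesssim\sqrt R\log R$. Both are therefore
admissible. This completes the proof of Theorem~\ref{thm:general}.

\appendix

\section{Proof of Lemma~\ref{lem:median}}\label{app:median}

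We locate an approximate median of the spectral measure of $y$. Searching a
smoothed distribution function in this way is familiar from quantum phase
estimation \cite{LT22}.

\paragraph{Anchors.}
Assume $\|g\|=1$, and take $p$ and $K=O(k)$ as in Section~\ref{sec:sparse}.
Compute $N$ by Claim~\ref{clm:norm}, and replace $y(t)$ by its clipping at level
$\sqrt{KNp(t)}$. This does not increase the noise, so $\|y\|^2\in[1/12,3]$. Draw
$t\sim p$ and accept it with probability $|y(t)|^2/(KNp(t))$. The acceptance rate
is $\Omega(1/k)$. So with probability $1-\delta$, $O(k\log\frac1\delta)$ queries
yield any prescribed number $O(\log\frac1\delta)$ of independent \emph{anchors}
with density $|y|^2/\|y\|^2$. For an anchor $x$ and any $v\in L^2(\R)$,
\begin{equation}\label{eq:anchor}
\E\frac{v(x)}{y(x)}=\frac{\langle v,y\rangle}{\|y\|^2},\qquad
\E\Big|\frac{v(x)}{y(x)}\Big|^2\le\frac{\|v\|_\R^2}{\|y\|^2}.
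\end{equation}

Let $d\nu=|\wh y|^2d\xi/(2\pi\|y\|^2)$, a probability measure. Let
$I=[f_0-\Delta-C_1k^2,f_0+\Delta+C_1k^2]$ for a large constant $C_1$. By
Corollary~\ref{cor:markov} and Claim~\ref{clm:margin} with
$v_0=g\mathbf 1_{[-1,1]}$, the margin of $\nu$ is at least $c=\mu/4$.

\paragraph{A smoothed sign.}
For $D>r$ define
\[
\Sigma=\sgn*(P_r-P_D),\qquad
\Sigma(\xi)=\frac2\pi\Big(\arctan\frac\xi r-\arctan\frac\xi D\Big),\qquad
s(f)=\int\Sigma(\xi-f)\,d\nu(\xi).
\]
The function $\Sigma$ is odd and $|\Sigma|\le1$. For a constant $C_2$, it is at
least $1-c/2$ on $[C_2r,D/C_2]$. Using the given estimate, choose a grid of spacing
$r$ and length $O(\Delta+r)$ that extends at least $C_2r$ beyond $I$ on both sides.
Take $D\asymp\Delta+r$ large enough. Then $s(f)\ge c/2$ at grid points at least
$C_2r$ to the left of $I$, and $s(f)\le-c/2$ at those at least $C_2r$ to its right.

Suppose we have estimates $\wt s$ within $c/4$ of $s$ on the whole grid. Bisection
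finds adjacent grid points $f<f'$ with $\wt s(f)\ge0>\wt s(f')$. They lie within
$O(r)$ of $I$, so $|f-f_0|\le\Delta+O(r)$. It remains to produce $\wt s$.

\paragraph{A constant number of anchors serves all frequencies.}
Define $Y_f\in L^2(\R)$ by $\wh{Y_f}(\xi)=\sgn(\xi-f)\wh y(\xi)$, choosing
representatives with
$Y_f(x)-Y_{f'}(x)=\frac1\pi\int_f^{f'}\wh y(\xi)e^{i\xi x}d\xi$. We claim that a
group of $n=O(1)$ anchors satisfies, with probability $0.995$,
\begin{equation}\label{eq:uniform}
\sup_f\Big|\frac1n\sum_{a=1}^n\frac{Y_f(x_a)}{y(x_a)}
-\int\sgn(\xi-f)\,d\nu(\xi)\Big|\le\frac c{16}.
\end{equation}
Cut $\R$ into $q$ intervals $I_j$ of $\nu$-measure $1/q$. Fix $\xi_j\in I_j$, and
let $\wh{y_j}=\wh y\mathbf 1_{I_j}$. As $f$ moves from $\xi_j$ within $I_j$, the
integral changes by at most $2/q$, and $Y_f$ changes pointwise by at most
$2\mathcal Cy_j$. By \eqref{eq:anchor}, $Y_{\xi_j}(x)/y(x)$ has mean
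$\int\sgn(\xi-\xi_j)d\nu$ and second moment at most $1$. By the Carleson--Hunt
theorem, $\mathcal Cy_j(x)/|y(x)|$ has second moment $O(1/q)$. By Chebyshev's
inequality, with probability $1-O(q^2/n)$ the sample means of all these $2q$
variables are within $q^{-1/2}$ of their expectations. The supremum is then
$O(q^{-1/2})$, which proves \eqref{eq:uniform} for suitable constants $q$ and $n$.

\paragraph{The estimator.}
We have $\Sigma(\xi)=\int\chi(\beta)e^{i\xi\beta}d\beta$, where
\[
\chi(\beta)=\frac{e^{-r|\beta|}-e^{-D|\beta|}}{\pi i\beta},\qquad
\|\chi\|_1=\frac2\pi\log\frac Dr\lesssim\Lambda .
\]
Convolving \eqref{eq:uniform} with $P_r-P_D$ shows that, almost surely on that
event,
\[
\Big|\frac1n\sum_a\int\frac{y(x_a+\beta)}{y(x_a)}e^{-if\beta}\chi(\beta)\,d\beta
-s(f)\Big|\le\frac c8
\]
at every grid point. Let $\beta$ have density $|\chi|/\|\chi\|_1$. By
\eqref{eq:anchor} and Markov's inequality, with probability $0.995$ the group also
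satisfies $\frac1n\sum_a\E_\beta|y(x_a+\beta)/y(x_a)|^2\le200$. Call a group with
both properties \emph{good}. For a good group and a uniformly random $a$, the
variable
\[
\|\chi\|_1\,\frac{\chi(\beta)}{|\chi(\beta)|}\,
\frac{y(x_a+\beta)}{y(x_a)}\,e^{-if\beta}
\]
has mean within $c/8$ of $s(f)$ and variance $O(\Lambda^2)$. So an average of
$O(\Lambda^2)$ copies is within $c/4$ of $s(f)$ with probability $0.99$. The queried
points do not depend on $f$.

Draw $O(\log\frac1\delta)$ groups. With probability $1-\delta$, at least $90\%$ of
them are good. Form $O(\Lambda+\log\frac1\delta)$ independent averages, each from a
uniformly chosen group, and let $\wt s(f)$ be the median of their real parts. The
grid has $e^{O(\Lambda)}$ points, so a Chernoff bound and a union bound give
$|\wt s-s|\le c/4$ on all of it with probability $1-\delta$. The bisection
evaluates $\wt s$ at only $O(\Lambda)$ points. \qed

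\section{Proof of Lemma~\ref{lem:X}}\label{app:X}

The harmonic sum in $\lambda$ is a one-sided analogue of the logarithmic Markov
factor for the weight $e^{-|x|}$ \cite{NT86}. Define
\[
W(s)=\frac{(1-s/4)^{8n}}{\lambda s}\,
\im\Big(e^{i\tau s}\prod_{j=1}^n\Big(1+\frac{ins}j\Big)\Big),\qquad
X(t)=\frac{W(1-t+1/\lambda)^2}{W(1/\lambda)^2}.
\]
The function $W$ extends to an entire function of type at most $\tau$ and has
polynomial growth on $\R$. So $X$ has the required spectrum. Write
\[
W(s)=A(s)\cdot\frac{\phi(s)}{\lambda s}\cdot\frac{\sin\phi(s)}{\phi(s)},\qquad
A(s)=\Big(1-\frac s4\Big)^{8n}\prod_j\Big|1+\frac{ins}j\Big|,\qquad
\phi(s)=\tau s+\sum_j\arctan\frac{ns}j .
\]
On $[0,\infty)$, $\phi$ is increasing and concave with $\phi'(0)=\lambda$. For
$s\ge0$,
\begin{equation}\label{eq:prod}
\frac d{ds}\log\prod_j\Big|1+\frac{ins}j\Big|
=\sum_j\frac{n^2s}{j^2+n^2s^2}\le\frac{\pi n}2\le2n .
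\end{equation}
Hence the first two factors of $W$ are nonnegative and nonincreasing on $[0,4]$,
and equal $1$ at $0$.

On $[0,2/\lambda]$ we have $ns\le2$ and $s\le2$. So $\lambda/5\le\phi'\le\lambda$,
$A\ge e^{-8}$ and $|A'|\lesssim\lambda$ there. On $[1/\lambda,2/\lambda]$ it follows
that $\phi\in[1/5,2]$, a range in which $\sin\phi/\phi$ is positive and has a
strictly negative derivative. Therefore $W\asymp1$ and $-W'\asymp\lambda$ on
$[1/\lambda,2/\lambda]$. This is part 1.

For $0<x\le2$ and $x'\ge x$ we have $|\sin x'|/x'\le(\sin x)/x$, because
$(\sin2)/2>1/\pi$. So $|W(s)|\le W(2/\lambda)$ on $[2/\lambda,4]$. Also
$|W(s)|\le1/(\lambda s)$ there. This is part 2.

Finally, $|W|\le A$ on $\R$, and $A\le1$ on $[0,4]$. The product in
\eqref{eq:prod} is at most $e^{\pi n|s|/2}$. It is also at most
$(1+|s|)^nn^n/n!\le(e(1+|s|))^n$. Using the first bound for $|s|\le1$ and the
second otherwise gives $A(s)\le(1+|s|)^{11n}$. Let $s=1-t+1/\lambda$. If $s<0$,
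then $1+|s|\le t$. If $s>4$, then $t<-2$ and $1+s\le|t|^3$. Thus
$|W(s)|\le\max\{1,|t|\}^{33n}$, which is part 3. \qed

\end{document}
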